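# Stochastic maximal $L^p$-regularity is equivalent to a square function estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Neerven, Veraar and Weis proved that a bounded $H^\infty$-calculus of angle less than $\pi/2$ implies stochastic maximal $L^p$-regularity on $L^q$, for $2\le q<\infty$ and $2<p<\infty$. We replace this hypothesis by a necessary and sufficient one, a single one-sided square function estimate. This solves a problem posed in their paper. We also show that stochastic maximal regularity by itself implies the sharp space–time and maximal estimates for invertible generators, on every UMD space of type 2. Finally, on $L^q$ with $q>2$ it does not imply deterministic maximal regularity.

## 1. Introduction

Throughout, $X$ is a UMD Banach space of type 2, $2\le p<\infty$, and $-A$ generates a bounded $C_0$-semigroup $S$ on $X$. Let $W_H$ be a cylindrical Brownian motion on a nonzero real Hilbert space $H$. For adapted $G\in L^p(\mathbb R_+\times\Omega;\gamma(H,X))$, with norm $\|G\|_p$, put
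$$U(t)=\int_0^tS(t-s)G(s)\,dW_H(s).$$
We say that $A$ has *stochastic maximal $L^p$-regularity*, $\mathrm{SMR}_p$, if for all such $G$ we have $U\in D(A^{1/2})$ almost everywhere and
$$\|A^{1/2}U\|_{L^p(\mathbb R_+\times\Omega;X)}\le C\|G\|_p .$$
Let $C_p(A)\in[0,\infty]$ be the least constant.

Put $D=\bigcap_nD(A^n)$, and let $Q_A\in[0,\infty]$ be the least constant in the square function estimate
$$\|t\mapsto A^{1/2}S(t)x\|_{\gamma(\mathbb R_+;X)}\le Q_A\|x\|,\qquad x\in D. \tag{SF}$$
For $X=L^q(\mathcal O)$ one has $\gamma(H,X)=L^q(\mathcal O;H)$, and (SF) reads
$$\Big\|\Big(\int_0^\infty|A^{1/2}S(t)x|^2\,dt\Big)^{1/2}\Big\|_{L^q}\lesssim\|x\|_{L^q}.$$

Let $j_u=u^{-1/2}\mathbf 1_{(0,u)}$, and let $W$ be a real Brownian motion. The space $X$ satisfies *condition $(S_p)$* if the operators
$$J_uG(t)=\int_0^tj_u(t-s)G(s)\,dW(s),\qquad u>0,$$
form an $R$-bounded family from the adapted processes in $L^p(\mathbb R_+\times\Omega;X)$ into $L^p(\mathbb R_+\times\Omega;X)$. This holds for closed subspaces of $L^q$ when $2\le q<\infty$ and $p>2$, and when $p=q=2$ [NVW1, Section 3].

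### Previously known results

Extending Krylov's inequality for the Laplacian [Kr], van Neerven, Veraar and Weis [NVW1, Theorem 1.1] proved $\mathrm{SMR}_p$ on $L^q$ in the above range, for operators with a bounded $H^\infty$-calculus of angle $<\pi/2$. They later extended this to spaces with $(S_p)$ [NVW2, NVW3]. Their proof uses square function estimates for both $A$ and $A^*$. In [NVW1, Remark 4.6] they pose the problem of whether those for $A$ alone suffice.

Agresti and Veraar [AV1, Section 4] showed that the square function estimate and analyticity of $S$ are necessary. Lorist and Veraar [LV] proved that $\mathrm{SMR}_p$ is independent of $p\in(2,\infty)$ and follows from $\mathrm{SMR}_2$. This settles the problem on Hilbert spaces. They also asked for $T(1)$-type boundedness criteria.

Lorist, van Neerven, Veraar and Weis [LNVW] recently showed that $(S_p)$ cannot be omitted from the $H^\infty$-calculus theorem. They note in their Section 2.2 that no general operator-theoretic characterisation of $\mathrm{SMR}_p$ is known; see also [AV2, Section 3.4.2].

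### New results

**Theorem A.** *Suppose that $X$ satisfies $(S_p)$, for example $X=L^q(\mathcal O)$ with $2\le q<\infty$ and $2<p<\infty$. Then $A$ has $\mathrm{SMR}_p$ if and only if* (SF) *holds. Moreover,*
$$c\,Q_A\le C_p(A)\le C\,Q_A^2,$$
*where $c,C>0$ depend only on $p$ and $X$.*

No functional calculus, $R$-sectoriality, analyticity or injectivity is assumed. The assumption on $X$ cannot be removed, by [LNVW] and, for $p=2<q$, by [NVW1, Section 6].

The second theorem does not need $(S_p)$. Write $D_A(\alpha,p)=(X,D(A))_{\alpha,p}$.

**Theorem B.** *Let $X$ be any UMD space of type 2. Suppose that $A$ has $\mathrm{SMR}_p$ and $0\in\varrho(A)$. Then*
$$\mathbb E\|U\|^p_{H^{\theta,p}(\mathbb R_+;D(A^{1/2-\theta}))}\le C_\theta\|G\|_p^p,\qquad 0\le\theta<\tfrac12. \tag{1.1}$$
*If $p>2$, then $U$ has a version with continuous paths in $D_A(\frac12-\frac1p,p)$, and*
$$\mathbb E\sup_{t\ge0}\|U(t)\|^p_{D_A(1/2-1/p,\,p)}\le C\|G\|_p^p. \tag{1.2}$$

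Thus [NVW1, Theorem 1.2] also holds with (SF) in place of the $H^\infty$-calculus. The earlier proofs of (1.1) known to me use bounded imaginary powers or an $H^\infty$-calculus, for $A$ or for a reference operator; see [NVW1, AV2].

The third theorem shows that Theorem A reaches beyond the class of operators with deterministic maximal regularity.

**Theorem C.** *Let $2<q<\infty$. On every infinite-dimensional space $L^q(\mathcal O)$ there is an exponentially stable analytic semigroup $S(t)=e^{-tA}$ such that $A$ has $\mathrm{SMR}_p$ for all $p\in(2,\infty)$, but $\{S(t):0<t\le1\}$ is not $R$-bounded. In particular, $A$ fails deterministic maximal regularity on every interval.*

Section 7 applies Theorem A to Fourier multipliers with arbitrary monotone symbols, and extends the characterisation to noncommutative $L^q$-spaces.

**Method.** Theorem A rests on a $T(1)$-type theorem: a stochastic convolution with kernel $K$ is bounded as soon as $K(r)$ and $rK'(r)$ satisfy square function estimates (Theorem 5). For $K(r)=A^{1/2}S(r)$, the second estimate follows by applying the first three times. The idea of iterating a square function estimate through the semigroup law is due to Le Merdy [LM]. For Theorem B we apply that iteration to the convolution operators themselves, and then average over dilations of time.

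## 2. Preliminaries

### Gaussian norms

In $\gamma$-norms we regard Banach spaces as real, and $x^*$ denotes a real functional. Spectral theory is done in the complexification if necessary. For strongly measurable $f:M\to X$, let $\|f\|_{\gamma(M;X)}$ be the norm of the operator in $\gamma(L^2(M),X)$ that $f$ represents, and $\infty$ if there is none. One has $\|\langle f,x^*\rangle\|_{L^2}\le\|f\|_\gamma\|x^*\|$. If $X$ is a Hilbert space, then $\gamma(M;X)=L^2(M;X)$.

We use the following facts from [HNVW, Chapter 9]; for (γ3) see also [LV, Lemma 2.1]. All spaces below have type 2, and so contain no copy of $c_0$.

- **(γ1) Domination.** If $\int_M\langle f,x^*\rangle^2\le\int_{M'}\langle g,x^*\rangle^2$ for all $x^*$, then $\|f\|_{\gamma(M;X)}\le\|g\|_{\gamma(M';X)}$.
- **(γ2) Fatou.** If $f_n\to f$ almost everywhere, then $\|f\|_\gamma\le\liminf\|f_n\|_\gamma$.
- **(γ3) Type 2.** $L^2(M;X)\hookrightarrow\gamma(M;X)$ and $\gamma(M;\gamma(M';X))\hookrightarrow\gamma(M\times M';X)$.
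- **(γ4) Fubini.** $\gamma(M;L^p(\mathbb R;X))=L^p(\mathbb R;\gamma(M;X))$, with constants depending only on $p$. The same holds for $\ell^p$-sums of Banach spaces.
- **(γ5) Multipliers.** If $T:M\to\mathcal L(E,F)$ is strongly measurable and its range has $R$-bound $\mathcal R$, then $\|Tf\|_{\gamma(M;F)}\le\mathcal R\|f\|_{\gamma(M;E)}$.

We also use the Itô isomorphism [NVW0]: for adapted $\Psi$,
$$\mathbb E\Big\|\int_0^\infty\Psi\,dW_H\Big\|^p\eqsim\mathbb E\|\Psi\|^p_{\gamma(L^2(\mathbb R_+;H),X)}.$$
In Sections 2–4, implicit constants depend only on $p$, $X$ and any indicated parameters.

### Kernels

The space $D$ is dense in $X$ and invariant under $S(t)$ and $A^a$, $a>0$. A *step function* is a finite sum $g=\sum\mathbf 1_{I_i}x_i$, with bounded intervals $I_i\subset\mathbb R$ and $x_i\in D$. An *elementary process* is an adapted step process of bounded time support that takes finitely many values, all in $H\otimes D$. Elementary processes are dense and $A^{1/2}$ is closed, so it suffices to test $\mathrm{SMR}_p$ on them.

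A *kernel* is a family of linear maps $K(r):D\to X$, $r>0$, such that $K(\cdot)x\in L^2(0,T;X)$ for all $x\in D$ and $T<\infty$. For a step function $g$ and an elementary process $G$, put
$$T_Kg(t)=\big(r\mapsto K(r)g(t-r)\big),\qquad K\diamond G(t)=\int_0^tK(t-s)G(s)\,dW_H(s).$$
By (γ3), these are continuous functions of $t$ with values in $\gamma(\mathbb R_+;X)$ and $L^p(\Omega;X)$, respectively. Let $Q(K),N(K)\in[0,\infty]$ be the least constants in
$$\|K(\cdot)x\|_{\gamma(\mathbb R_+;X)}\le Q(K)\|x\|,\qquad
\|T_Kg\|_{L^p(\mathbb R;\gamma(\mathbb R_+;X))}\le N(K)\|g\|_{L^p(\mathbb R;X)}.$$

The next lemma follows the arguments of [AV1, Sections 3 and 4.1].

**Lemma 1.** *For every kernel, $Q(K)\le N(K)$. The least constant $C$ such that $\|K\diamond G\|_{L^p(\mathbb R_+\times\Omega;X)}\le C\|G\|_p$ for all elementary $G$ satisfies $C\eqsim N(K)$.*

*Proof.* Take $g=\mathbf 1_{(0,T)}x$. For $R<t<T$ we have $\|T_Kg(t)\|_\gamma\ge\|K(\cdot)x\|_{\gamma(0,R;X)}$. Hence
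$$(T-R)^{1/p}\|K(\cdot)x\|_{\gamma(0,R;X)}\le N(K)T^{1/p}\|x\|.$$
Letting $T\to\infty$ and then $R\to\infty$ gives $Q(K)\le N(K)$.

Since $T_K$ commutes with translations, $N(K)$ can be computed on step functions supported in $\mathbb R_+$. The Itô isomorphism for $G=e\otimes g$, with a unit vector $e\in H$, gives $N(K)\lesssim C$.

Conversely, write an elementary process as $G=\sum_{i=1}^ne_i\otimes g_i$ with orthonormal $e_i$, and extend it by zero to negative times. Let $\gamma_i$ be independent standard Gaussians on another probability space. By the Itô isomorphism and (γ3),
$$\mathbb E\|K\diamond G(t)\|^p\eqsim\mathbb E\|(i,r)\mapsto K(r)g_i(t-r)\|_\gamma^p\lesssim\mathbb E\,\mathbb E'\Big\|T_K\Big(\sum_i\gamma_ig_i\Big)(t)\Big\|_\gamma^p.$$
The integral of the right side over $t$ is at most $N(K)^p\,\mathbb E\int\mathbb E'\|\sum_i\gamma_ig_i(s)\|^p\,ds$. By the Kahane–Khintchine inequality this is $\lesssim N(K)^p\|G\|_p^p$. ∎

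**Lemma 2.** *Let $I\subset(0,\infty)$ be a compact interval. Let $h:I\times\mathbb R\to X$ be bounded, strongly measurable and of bounded support, and put*
$$[h]=\Big(\int_{\mathbb R}\|h(\cdot,s)\|^p_{\gamma(I;X)}\,ds\Big)^{1/p}.$$

(a) *If $N(K)<\infty$ and each $h(u,\cdot)$ is a step function, then*
$$\Big(\int_{\mathbb R}\|(u,r)\mapsto K(r)h(u,t-r)\|^p_{\gamma(I\times\mathbb R_+;X)}\,dt\Big)^{1/p}\lesssim N(K)\,[h].$$

(b) *If $X$ satisfies $(S_p)$, then*
$$\Big(\int_{\mathbb R}\|(u,r)\mapsto j_u(r)h(u,t-r)\|^p_{\gamma(I\times\mathbb R_+;X)}\,dt\Big)^{1/p}\lesssim[h]. \tag{2.1}$$

*The constants do not depend on $I$.*

*Proof.* Put $E=L^p(\mathbb R;X)$ and $F=L^p(\mathbb R;\gamma(\mathbb R_+;X))$. In case (a), let $T(u)\in\mathcal L(E,F)$ be the extension of $T_K$, for every $u$.

In case (b), let $T(u)=T_{j_u}$. For scalar kernels $k$, (γ3) and Young's inequality give $\|T_k\|_{\mathcal L(E,F)}\lesssim\|k\|_{L^2}$. So $u\mapsto T(u)$ is continuous. For step functions $g_n$ supported in $\mathbb R_+$ and any signs $\varepsilon_n$, the Itô isomorphism gives
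$$\Big\|\sum_n\varepsilon_nT(u_n)g_n\Big\|_F\eqsim\Big\|\sum_n\varepsilon_nJ_{u_n}g_n\Big\|_{L^p(\mathbb R_+\times\Omega;X)}.$$
By $(S_p)$, translation invariance and density, $\{T(u):u>0\}$ is $R$-bounded.

In both cases, apply the following chain of bounded maps to $h$:
$$L^p(\mathbb R;\gamma(I;X))=\gamma(I;E)\xrightarrow{\,T(\cdot)\,}\gamma(I;F)=L^p\big(\mathbb R;\gamma(I;\gamma(\mathbb R_+;X))\big)\hookrightarrow L^p\big(\mathbb R;\gamma(I\times\mathbb R_+;X)\big).$$
The four steps are (γ4), (γ5), (γ4) and (γ3). The image of $h$ is the function on the left side of the asserted inequality. ∎

## 3. Iteration

For $a>0$ define the kernel
$$K_a(r)=r^{a-1/2}A^aS(r).$$
Then $Q_A=Q(K_{1/2})$, and $C_p(A)\eqsim N(K_{1/2})$ by Lemma 1.

**Lemma 3.** *For $a,b>0$, whenever the factors on the right are finite,*
$$Q(K_{a+b})\lesssim_{a,b}Q(K_a)Q(K_b),\qquad N(K_{a+b})\lesssim_{a,b}N(K_a)N(K_b).$$

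*Proof.* On $D$ we have $K_a(r)K_b(u)=r^{a-1/2}u^{b-1/2}A^{a+b}S(r+u)$. Let $\phi:\mathbb R_+\to D$ be measurable with finitely many values. Substituting $v=r+u$ gives
$$\int_0^\infty\!\!\int_0^\infty\langle K_a(r)K_b(u)\phi(r+u),x^*\rangle^2\,dr\,du=\mathrm B(2a,2b)\int_0^\infty\langle K_{a+b}(v)\phi(v),x^*\rangle^2\,dv,$$
where $\mathrm B$ is the beta function. By (γ1),
$$\|(u,r)\mapsto K_a(r)K_b(u)\phi(r+u)\|_{\gamma(\mathbb R_+^2;X)}=\mathrm B(2a,2b)^{1/2}\,\|K_{a+b}\phi\|_{\gamma(\mathbb R_+;X)}. \tag{3.1}$$

The map $x\mapsto K_a(\cdot)x$ extends to an operator $V:X\to\gamma(\mathbb R_+;X)$ of norm $Q(K_a)$. Therefore
$$\|VK_b(\cdot)x\|_{\gamma(\mathbb R_+;\gamma(\mathbb R_+;X))}\le Q(K_a)Q(K_b)\|x\|.$$
The first assertion follows from (γ3) and (3.1) with $\phi\equiv x$.

For the second, let $g$ be a step function and put $h(u,s)=K_b(u)g(s-u)$ for $u\in I$. Then $[h]\le N(K_b)\|g\|_{L^p}$, and
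$$K_a(r)h(u,t-r)=K_a(r)K_b(u)g(t-r-u).$$
Apply Lemma 2(a), let $I\uparrow(0,\infty)$ using (γ2), and use (3.1) with $\phi=g(t-\cdot)$. ∎

**Corollary 4.** *If $Q_A<\infty$, then $S$ is a bounded analytic semigroup. If also $0\in\varrho(A)$, then $S$ is exponentially stable.*

*Proof.* By Lemma 3, $Q(K_1)$ and $Q(K_2)$ are finite. For $x\in D$ put $f(t)=\langle tAS(t)x,x^*\rangle$. Both $f$ and
$$tf'(t)=f(t)-\langle t^2A^2S(t)x,x^*\rangle$$
have $L^2(dt/t)$-norm at most $C\|x\|\|x^*\|$. The embedding $H^1(\mathbb R)\subset L^\infty(\mathbb R)$, in the variable $\log t$, gives $\|tAS(t)x\|\le C'\|x\|$. This extends to all $x\in X$ since $A$ is closed, so $S$ is bounded analytic. If $A$ is invertible, then $\|S(t)\|\le C'\|A^{-1}\|/t<1$ for large $t$. ∎

## 4. A testing theorem and the proof of Theorem A

**Theorem 5.** *Let $X$ satisfy $(S_p)$. Let $K$ be a kernel such that $K(\cdot)x\in C^1((0,\infty);X)$ for $x\in D$ and such that $\widetilde K(r)=rK'(r)$ is a kernel. If $Q(K)$ and $Q(\widetilde K)$ are finite, then*
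$$N(K)\lesssim Q(K)^{1/2}Q(\widetilde K)^{1/2}.$$

*Proof.* Fix $\eta>0$, $x\in D$ and $x^*$, and put $f(r)=\langle K(r)x,x^*\rangle$. Since $f\in L^2(\mathbb R_+)$, we have $f(u_n)\to0$ along some sequence $u_n\to\infty$. Hence, for every $r>0$,
$$f(r)^2\le2\int_r^\infty|f(u)f'(u)|\,du\le\int_r^\infty\big(\eta^2f(u)^2+\eta^{-2}u^2f'(u)^2\big)\frac{du}u.$$
Because $j_u(r)^2=u^{-1}\mathbf 1_{\{r<u\}}$, this says that
$$\langle K(r)x,x^*\rangle^2\le\eta^2\int_0^\infty\langle j_u(r)K(u)x,x^*\rangle^2\,du+\eta^{-2}\int_0^\infty\langle j_u(r)\widetilde K(u)x,x^*\rangle^2\,du. \tag{4.1}$$

Let $g$ be a step function. For $L\in\{K,\widetilde K\}$ put
$$F_L(t)=\|(u,r)\mapsto j_u(r)L(u)g(t-r)\|_{\gamma(\mathbb R_+^2;X)}.$$
Take $x=g(t-r)$ in (4.1) and integrate over $r$. Apply (γ1), with $M'$ the disjoint union of two copies of $\mathbb R_+^2$, and then the triangle inequality. This gives
$$\|T_Kg(t)\|_{\gamma(\mathbb R_+;X)}\le\eta F_K(t)+\eta^{-1}F_{\widetilde K}(t).$$

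Now apply (2.1) to $h(u,s)=L(u)g(s)$, which satisfies $[h]\le Q(L)\|g\|_{L^p}$. Letting $I\uparrow(0,\infty)$ gives $\|F_L\|_{L^p(\mathbb R)}\lesssim Q(L)\|g\|_{L^p}$. Thus
$$N(K)\lesssim\eta\,Q(K)+\eta^{-1}Q(\widetilde K).$$
Take the infimum over $\eta$. ∎

Condition $(S_p)$ was used only through (2.1).

**Proof of Theorem A.** Lemma 1 gives $Q_A\le N(K_{1/2})\lesssim C_p(A)$.

Conversely, suppose $Q_A<\infty$. For $K=K_{1/2}$ we have $\widetilde K(r)=-rA^{3/2}S(r)=-K_{3/2}(r)$. Two applications of Lemma 3 give $Q(K_{3/2})\lesssim Q_A^3$. By Lemma 1 and Theorem 5,
$$C_p(A)\lesssim N(K_{1/2})\lesssim Q_A^{1/2}Q_A^{3/2}=Q_A^2.\qquad∎$$

## 5. Proof of Theorem B

For a kernel $K$ and $\lambda>0$, put $K^\lambda(r)=\lambda^{1/2}K(\lambda r)$.

**Lemma 6.** *Let $K,L$ be kernels, with $K(\cdot)x$ continuous on $(0,\infty)$ for $x\in D$. Let $\mu$ be continuous and integrable on an open interval $\Lambda\subset(0,\infty)$. Suppose that*
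$$L(r)x=\int_\Lambda\mu(\lambda)K^\lambda(r)x\,d\lambda$$
*as a Bochner integral, for all $r>0$ and $x\in D$. Then $N(L)\le\|\mu\|_{L^1}N(K)$.*

*Proof.* Put $g_\lambda(s)=g(s/\lambda)$. A change of variable and (γ1) give $\|T_{K^\lambda}g(t)\|_\gamma=\|T_Kg_\lambda(\lambda t)\|_\gamma$. Hence $N(K^\lambda)=N(K)$.

The functional $N$ is subadditive. By (γ2) and Fatou's lemma, it is lower semicontinuous under pointwise convergence of kernels. Approximate the integral over a compact subinterval of $\Lambda$ by Riemann sums, and then exhaust $\Lambda$. ∎

Let $k_\theta(t)=\mathbf 1_{\{t>0\}}t^{\theta-1}/\Gamma(\theta)$. The next lemma is standard. We prove it to make clear that it needs no functional calculus.

**Lemma 7.** *Let $0<\theta<1$. Let $v,w\in L^p(\mathbb R;X)$ vanish on $(-\infty,0)$, with $w=k_\theta*v$.*

(i) $\|w\|_{H^{\theta,p}(\mathbb R;X)}\lesssim\|w\|_{L^p}+\|v\|_{L^p}$.

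(ii) *If $\theta>1/p$ and $Y\hookrightarrow X$ is a Banach space, then the continuous function $w=k_\theta*v$ satisfies*
$$\sup_t\|w(t)\|_{(X,Y)_{1-1/(\theta p),\,p}}\lesssim\|v\|_{L^p(\mathbb R;X)}+\|w\|_{L^p(\mathbb R;Y)}.$$

*Proof.* (i) For $\varepsilon>0$ put $v_\varepsilon=e^{-\varepsilon t}v$ and $w_\varepsilon=e^{-\varepsilon t}w$. Then $\widehat{v_\varepsilon}=(\varepsilon+i\xi)^\theta\widehat{w_\varepsilon}$, so
$$(1+\xi^2)^{\theta/2}\widehat{w_\varepsilon}=m_\varepsilon\,(\widehat{w_\varepsilon}+\widehat{v_\varepsilon}),\qquad m_\varepsilon(\xi)=\frac{(1+\xi^2)^{\theta/2}}{1+(\varepsilon+i\xi)^\theta}.$$
The denominator has modulus at least $\max(1,|\varepsilon+i\xi|^\theta)$. Hence $|m_\varepsilon|\le2$ and $|\xi m_\varepsilon'|\le4$. Apply Mihlin's theorem for UMD spaces [HNVW, Chapter 5], and let $\varepsilon\downarrow0$ using reflexivity.

(ii) Let $\mathcal K$ be the $K$-functional of $(X,Y)$. The $p$-th power of the interpolation norm of $w(t)$ equals $\theta\int_0^\infty h^{-\theta p}\mathcal K(h^\theta,w(t))^p\,dh$. For almost every $h$,
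$$h^{-\theta}\mathcal K(h^\theta,w(t))\le h^{-\theta}\|w(t+h)-w(t)\|_X+\|w(t+h)\|_Y.$$
With $\kappa(s)=k_\theta(1-s)-k_\theta(-s)$ we have
$$h^{-\theta}\big(w(t+h)-w(t)\big)=\int_{\mathbb R}\kappa(s)v(t+hs)\,ds.$$
By Minkowski's inequality, the $L^p(dh)$-norm of this expression is at most $\|v\|_{L^p}\int|\kappa(s)||s|^{-1/p}\,ds$. The last integral converges at $0$ because $\theta>1/p$, at $1$ because $\theta>0$, and at $-\infty$ because $\kappa(s)=O(|s|^{\theta-2})$. ∎

**Proof of Theorem B.** The case $\theta=0$ of (1.1) is the hypothesis, since $A$ is invertible.

*Step 1: $N(K_a)<\infty$ for every $a>0$.* By Lemmas 1 and 3, $Q_A<\infty$ and $N(K_b)<\infty$ for all $b\in\{\frac12,1,\frac32,\dots\}$. Choose such a $b>a$. By Corollary 4, $S$ is exponentially stable, so
$$A^{-(b-a)}=\int_0^\infty k_{b-a}(s)S(s)\,ds.$$
Apply this to $r^{a-1/2}A^bS(r)x$ and substitute $s=(\lambda-1)r$. Since $K_b^\lambda(r)=\lambda^br^{b-1/2}A^bS(\lambda r)$, we get
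$$K_a(r)x=\frac1{\Gamma(b-a)}\int_1^\infty(\lambda-1)^{b-a-1}\lambda^{-b}K_b^\lambda(r)x\,d\lambda.$$
The scalar weight is integrable, so Lemma 6 applies.

*Step 2: the kernel of the fractional time derivative.* Fix $0<\theta<\frac12$ and put $a=\frac12-\theta$. For $x\in D$ define
$$\Phi(r)x=k_{1-\theta}(r)A^ax-\int_0^rk_{1-\theta}(r-s)A^{a+1}S(s)x\,ds.$$
This is a kernel because $\theta<\frac12$. Since $k_\theta*k_{1-\theta}=1$ on $\mathbb R_+$,
$$(k_\theta*\Phi(\cdot)x)(t)=A^ax-\int_0^tA^{a+1}S(s)x\,ds=A^aS(t)x. \tag{5.1}$$
Insert $A^ax=A^aS(r)x+\int_0^rA^{a+1}S(s)x\,ds$ in the definition of $\Phi$ and substitute $s=\lambda r$. This yields
$$\Gamma(1-\theta)\Phi(r)x=K_a(r)x-\int_0^1\big((1-\lambda)^{-\theta}-1\big)\lambda^{-a-1}K_{a+1}^\lambda(r)x\,d\lambda.$$
The weight is $O(\lambda^{-a})$ at $0$ and $O((1-\lambda)^{-\theta})$ at $1$, so it is integrable. Step 1 and Lemma 6 give $N(\Phi)<\infty$.

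*Step 3: conclusion.* Let $G$ be elementary and put $M(t)=\int_0^tG\,dW_H$. Then $M$ takes values in a finite-dimensional subspace of $D$, and
$$U(t)=M(t)-\int_0^tAS(t-s)M(s)\,ds$$
has continuous paths in $D(A)$.

Put $w=A^aU$ and $v=\Phi\diamond G$, extended by zero to $t<0$. By Step 2, Lemma 1 and $\mathrm{SMR}_p$,
$$\mathbb E\|v\|^p_{L^p(\mathbb R;X)}+\mathbb E\|w\|^p_{L^p(\mathbb R;D(A^\theta))}\le C\|G\|_p^p. \tag{5.2}$$
The stochastic Fubini theorem and (5.1) give $w(t)=(k_\theta*v)(t)$ almost surely, for each $t$. That theorem applies because $k_\theta\in L^1(0,t)$, $\Phi(\cdot)x\in L^2(0,t;X)$, and $G$ takes finitely many values.

The operator $A^a:D(A^a)\to X$ is an isomorphism. So Lemma 7(i), applied pathwise, and (5.2) give (1.1).

If $p>2$, choose $\theta\in(\frac1p,\frac12)$ and use Lemma 7(ii) with $Y=D(A^\theta)$. By reiteration and [Tr, Theorem 1.15.2],
$$(X,D(A^\theta))_{1-1/(\theta p),\,p}=D_A(\theta-\tfrac1p,p),$$
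and $A^a$ maps $D_A(\frac12-\frac1p,p)$ isomorphically onto this space. Together with (5.2), this proves (1.2).

Both estimates extend to general $G$ by density. Path continuity is preserved in the limit by (1.2). ∎

## 6. Proof of Theorem C

Conditional bases were used to construct sectorial counterexamples in [BC], and counterexamples to maximal regularity in [KL]. The first block below is of this classical type; compare [VW, Section 3]. We couple it to a second block by a rank-one operator. The coupling has size one for the semigroup but is small for the square function.

**Step 1: two Hilbert space blocks.** There is an absolute constant $C_0\ge1$ with the following property. For every $\varepsilon>0$ there are finite-dimensional Hilbert spaces $Y,Z$, diagonalisable operators $B_1$ on $Y$ and $B_2$ on $Z$ with positive eigenvalues, and unit vectors $y\in Y$, $z\in Z$, such that
$$\sup_{t\ge0}\|e^{-tB_i}\|\le C_0,\qquad Q_{B_i}\le C_0\qquad(i=1,2), \tag{6.1}$$
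$$\int_0^\infty\|B_1^{1/2}e^{-tB_1}y\|^2dt\le\varepsilon^2,\qquad\int_0^\infty|(B_2^{1/2}e^{-tB_2}\zeta\,|\,z)|^2dt\le\varepsilon^2\|\zeta\|^2\quad(\zeta\in Z). \tag{6.2}$$

To prove this, put $f_k(t)=2^{k/2}e^{-2^kt}$. Then $0\le\int_0^\infty f_kf_l\le2^{-|k-l|/2}$, so
$$\sum_{k,l}|c_k||c_l|\int_0^\infty f_kf_l\,dt\le C\sum_k|c_k|^2. \tag{6.3}$$

Let $Y$ be the span of $e_k(s)=e^{2\pi iks}$, $1\le k\le n$, in $L^2((-\frac12,\frac12),|s|^{-1/2}ds)$, and let $B_1e_k=2^ke_k$. The weight belongs to the Muckenhoupt class $A_2$, so the partial sum projections are bounded uniformly in $n$. Summation by parts then bounds $e^{-tB_1}$ uniformly in $t$ and $n$.

The $e_k$ have equal norms and the weight is at least $1$. Hence (6.3) and Parseval's identity give, for $x=\sum c_ke_k$,
$$\int_0^\infty\|B_1^{1/2}e^{-tB_1}x\|^2dt\le C\sum_k|c_k|^2\le C\|x\|^2.$$
The function $d=\sum_{k=1}^ne_k$ satisfies $|d(s)|\ge n/2$ for $|s|\le1/(6n)$, so $\|d\|^2\ge cn^{3/2}$. For $y=d/\|d\|$, the first integral in (6.2) is therefore at most $Cn^{-1/2}$.

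Let $Z=\ell^2_n$, $B_2=\operatorname{diag}(2^k)$ and $z=n^{-1/2}(1,\dots,1)$. Then (6.1) is clear. By (6.3), the second integral in (6.2) is at most $Cn^{-1}\|\zeta\|^2$. Taking $n$ large proves the claim.

Properties (6.1) and (6.2) are unchanged if $B_1$ and $B_2$ are multiplied by positive constants. We may therefore also assume that
$$\|e^{-B_1}-1\|\le\tfrac14,\qquad\|e^{-B_2}\|\le\tfrac14. \tag{6.4}$$

**Step 2: the coupling.** Define $P:Z\to Y$ by $P\zeta=(\zeta\,|\,z)\,y$. On $Y\oplus Z$ put
$$B=\begin{pmatrix}1&-P\\0&1\end{pmatrix}\begin{pmatrix}B_1&0\\0&B_2\end{pmatrix}\begin{pmatrix}1&P\\0&1\end{pmatrix},\qquad\text{so that}\qquad f(B)=\begin{pmatrix}f(B_1)&f(B_1)P-Pf(B_2)\\0&f(B_2)\end{pmatrix}.$$
Let $E(t)$ and $F(t)$ be the upper right entries of $e^{-tB}$ and $B^{1/2}e^{-tB}$, respectively. By (6.1), (6.4) and (6.2),
$$\|E(t)\|\le2C_0,\qquad\|E(1)z\|\ge\tfrac12,\qquad\|F(\cdot)\zeta\|_{L^2(\mathbb R_+;Y)}\le2\varepsilon\|\zeta\|. \tag{6.5}$$

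The function $E$ is smooth, vanishes at $0$ and decays exponentially. So $\|E(t)\|\le M_\varepsilon\min(t,t^{-1})$ for some $M_\varepsilon<\infty$. Let $\rho\ge2$ and $t>0$. At most one of the numbers $\rho^jt$ lies in $[\rho^{-1/2},\rho^{1/2})$. Consequently, for all sufficiently large $\rho$,
$$\sup_{t>0}\sum_{j\in\mathbb Z}\|E(\rho^jt)\|\le2C_0+4M_\varepsilon\rho^{-1/2}\le2C_0+1. \tag{6.6}$$

**Step 3: copies at separated time scales.** Fix $m\ge1$ and take $\varepsilon=m^{-1/2}$. Put
$$X_m=\ell^2_m(Y)\oplus_q\ell^q_m(Z).$$
Write its elements as $(\eta,\zeta)=(\eta_j,\zeta_j)_{j=1}^m$, and let $A_m$ act on the $j$-th pair as $\rho^jB$. Choose $\rho$ so large that (6.6) holds and $\|e^{-A_m}\|\le\frac12$.

The diagonal part of $e^{-tA_m}$ has norm at most $C_0$. By (6.6), the off-diagonal part satisfies
$$\Big(\sum_j\|E(\rho^jt)\zeta_j\|^2\Big)^{1/2}\le(2C_0+1)\max_j\|\zeta_j\|.$$
Hence $\|e^{-tA_m}\|\le3C_0+1$ for all $t$ and $m$.

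The function $t\mapsto A_m^{1/2}e^{-tA_m}(\eta,\zeta)$ is the sum of three parts, whose $\gamma$-norms we bound separately.

- The $Y$-diagonal part has norm at most $C_0\|\eta\|_{\ell^2_m(Y)}$.
- The $Z$-diagonal part has norm at most $C_qC_0\|\zeta\|_{\ell^q_m(Z)}$, by (γ4).
- The off-diagonal part $(\rho^{j/2}F(\rho^jt)\zeta_j)_j$ takes values in the Hilbert space $\ell^2_m(Y)$. By (6.5), its norm is at most $2\varepsilon(\sum_j\|\zeta_j\|^2)^{1/2}\le2\|\zeta\|_{\ell^q_m(Z)}$.

Thus $\sup_mQ_{A_m}<\infty$.

Now let $x_j\in X_m$ have $\zeta_j=z$ and all other entries zero, and let $t_j=\rho^{-j}$. For all signs $\sigma_j$,
$$\Big\|\sum_{j=1}^m\sigma_jx_j\Big\|=m^{1/q},\qquad\Big\|\sum_{j=1}^m\sigma_je^{-t_jA_m}x_j\Big\|\ge m^{1/2}\|E(1)z\|\ge\tfrac12m^{1/2}.$$
So the $R$-bound of $\{e^{-tA_m}:0<t\le1\}$ is at least $\frac12m^{1/2-1/q}$.

**Step 4: the direct sum.** On $X=(\bigoplus_mX_m)_{\ell^q}$ put $S(t)=\bigoplus_me^{-tA_m}$. This is a bounded $C_0$-semigroup with $\|S(1)\|\le\frac12$. It satisfies (SF) by (γ4). Since $q>2$, the set $\{S(t):0<t\le1\}$ is not $R$-bounded.

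The space $X$ is an $\ell^q$-sum of finite-dimensional Hilbert spaces. By Pełczyński's theorem [Pe] it is isomorphic to $\ell^q$. Every infinite-dimensional $L^q(\mathcal O)$ contains a complemented copy of $\ell^q$, spanned by disjointly supported functions. Transfer $S$ to this copy and let it act as $e^{-t}$ on the complement. For real scalars, regard the blocks as real Hilbert spaces.

The resulting semigroup is exponentially stable, satisfies (SF), and is not $R$-bounded on $(0,1]$. It is analytic by Corollary 4, and $A$ has $\mathrm{SMR}_p$ for all $p>2$ by Theorem A.

By exponential stability, deterministic maximal regularity on any interval would imply it on $\mathbb R_+$ [Do]. That would make $S$ $R$-bounded [We], which it is not. ∎

## 7. Two applications

**Corollary 8.** *Let $m:\mathbb R\to(0,\infty)$ be monotone on each of $(-\infty,0)$ and $(0,\infty)$. Let $2\le q<\infty$ and $2<p<\infty$. Then the Fourier multiplier $A$ with symbol $m$ has $\mathrm{SMR}_p$ on $L^q(\mathbb R)$, with a constant depending only on $p$ and $q$.*

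No smoothness or growth condition is imposed on $m$. For $m(\xi)=e^\xi$ and $q>2$, this operator has no bounded $H^\infty$-calculus [CDMY, Section 5].

*Proof.* The multipliers whose symbols have supremum plus total variation at most $1$ form an $R$-bounded set on $L^q(\mathbb R)$ [HNVW, Section 8.3]. In particular, the symbols $e^{-tm}$ define a bounded semigroup $S$. Testing on the dense set of $x$ with $\hat x\in C_c^\infty(\mathbb R\setminus\{0\})$ shows that $S$ is strongly continuous. It also shows that $t^{1/2}A^{1/2}S(t)$ has symbol $\psi(tm)$, where $\psi(s)=s^{1/2}e^{-s}$.

Let $\Delta_n$ be the Fourier projection onto $E_n=\{\xi\ne0:2^n\le m(\xi)<2^{n+1}\}$. These sets are disjoint, and each is a union of at most two intervals. Since $q\ge2$, Rubio de Francia's inequality [RdF] gives
$$\Big\|\Big(\sum_n|\Delta_nx|^2\Big)^{1/2}\Big\|_q\lesssim_q\|x\|_q.$$

Define $k(t)\in\mathbb Z$ by $1\le2^{k(t)}t<2$. Let $M_j(t)$ be the multiplier with symbol $\psi(tm)\mathbf 1_{E_{k(t)+j}}$. On $E_{k(t)+j}$ we have $2^j\le tm<2^{j+2}$. By monotonicity, this symbol has supremum plus variation $\lesssim2^{-|j|/2}$. Moreover,
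$$t^{1/2}A^{1/2}S(t)x=\sum_{j\in\mathbb Z}M_j(t)\Delta_{k(t)+j}x.$$
By (γ2) and (γ5),
$$\|A^{1/2}S(\cdot)x\|_{\gamma(\mathbb R_+;L^q)}\lesssim_q\sum_j2^{-|j|/2}\|t\mapsto\Delta_{k(t)+j}x\|_{\gamma(\mathbb R_+,dt/t;L^q)}\eqsim_q\Big\|\Big(\sum_n|\Delta_nx|^2\Big)^{1/2}\Big\|_q.$$
So $Q_A\lesssim_q1$, and Theorem A applies. ∎

**Corollary 9.** *Let $\mathcal M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. Let $X=L^q(\mathcal M)$ and $2<p,q<\infty$. Then $A$ has $\mathrm{SMR}_p$ if and only if* (SF) *holds.*

*Proof.* The space $X$ is UMD and has type 2 [PX]. Necessity follows from Lemma 1. By [LV, Theorem 1.3], $\mathrm{SMR}_q$ implies $\mathrm{SMR}_p$ for all $p\in(2,\infty)$. So it suffices to verify (2.1) for $p=q$, after which the proof of Theorem A applies unchanged.

The noncommutative Khintchine inequality [PX] gives, for $f\in L^2(M;X)$,
$$\|f\|^2_{\gamma(M;X)}\eqsim_q\Big\|\int_Mf^*f\Big\|_{q/2}+\Big\|\int_Mff^*\Big\|_{q/2}.$$
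Write $\mathcal L^\alpha=L^\alpha(\mathbb R;L^\alpha(\mathcal M))$, and let $a(u,s)\ge0$ be either $h^*h$ or $hh^*$. It is enough to show that
$$\Big\|t\mapsto\int_I\frac1u\int_{t-u}^ta(u,s)\,ds\,du\Big\|_{\mathcal L^{q/2}}\lesssim_q\Big\|\int_Ia(u,\cdot)\,du\Big\|_{\mathcal L^{q/2}}. \tag{7.1}$$

We argue by duality, as in [NVW1, Section 3]. Let $\alpha=(q/2)'\in(1,\infty)$, and let $\phi\ge0$ have norm one in $\mathcal L^\alpha$. Mei's maximal inequality [Me, Chapter 3] provides $\Psi\ge0$ with $\|\Psi\|_{\mathcal L^\alpha}\lesssim_q1$ such that, for each $u>0$,
$$\frac1u\int_s^{s+u}\phi(t)\,dt\le\Psi(s)\quad\text{for almost every }s.$$
The pairing of $\phi$ with the function on the left of (7.1) equals
$$\int_I\int_{\mathbb R}\tau\Big(a(u,s)\,\frac1u\int_s^{s+u}\phi(t)\,dt\Big)ds\,du\le\int_{\mathbb R}\tau\Big(\Psi(s)\int_Ia(u,s)\,du\Big)ds.$$
Hölder's inequality now gives (7.1). ∎
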